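\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tu}{\tilde u}
\newcommand{\tb}{\tilde b}

\title{Convergence rates and loss of uniqueness in the chemotactic approximation of haptotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ishii, Murakawa and Tanaka showed that some weak solution of a nonlocal haptotaxis model with degenerate diffusion and density saturation is close to some weak solution of a Keller--Segel type system with $M$ chemicals and relaxation time $\xi$. We ask whether this holds for all weak solutions, and at what rate. For finite-range forces and initial data of bounded variation, we construct explicit systems in every dimension all of whose weak solutions lie within $C(M^{-1}+e^{8M}\xi)$ of the unique haptotactic solution in $C([0,T];L^1)$. Arbitrary initial data are covered, in a weaker norm, for the power-law models and in one dimension. We prove that the order $M^{-1}$ cannot be improved in general, and that an exponentially small $\xi$ is needed to avoid a fast linear instability. Finally, we show that the statement for all weak solutions is false for general integrable forces. For every $s<1$, a one-dimensional model with a purely attractive force in $W^{s,1}$ has two weak solutions with the same initial datum, and each of them is a limit of chemotaxis systems.
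\end{abstract}

\section{Introduction}

Cells find their neighbours either by touching them or by following chemicals that the neighbours release. Following \citet{APS}, the first mechanism is modelled by a nonlocal drift. With population pressure and density saturation \citep{CMSTT}, the cell density $u$ obeys the haptotaxis model
\begin{equation}\label{eq:AD}
u_t=\Delta\beta(u)-\nabla\cdot\bigl(g(u)\,\nabla W*u\bigr)\qquad\text{in }Q_T:=\Omega\times(0,T],
\end{equation}
where $\Omega=\R^N/(2L\Z)^N$. The field $\nabla W$ is the periodization of $\nabla K(x)=-\omega(|x|)x/|x|$. The force profile $\omega$ is positive for attraction, and it usually vanishes beyond a sensing radius equal to one. The pressure $u^\gamma$ gives the power-law model
\begin{equation}\label{eq:power}
\beta(u)=\frac{\gamma}{\gamma+1}u^{\gamma+1},\qquad g(u)=u(1-u^\gamma)\qquad(0\le u\le1,\ \gamma\ge1).
\end{equation}
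The second mechanism leads to the Keller--Segel type system
\begin{equation}\label{eq:KS}
\left\{
\begin{aligned}
u_t&=\Delta\beta(u)-\nabla\cdot\Bigl(g(u)\nabla\sum_{j=1}^Ma_jv_j\Bigr),\\
\xi\,\partial_tv_j&=d_j\Delta v_j-v_j+u\qquad(j=1,\dots,M),
\end{aligned}\right.
\end{equation}
with $a_j\in\R$, $d_j>0$ and $0\le\xi\le1$. Let $w_j$ be the periodic Green function of $1-d_j\Delta$. For $\xi=0$, system \eqref{eq:KS} is \eqref{eq:AD} with the potential $W_M:=\sum_{j}a_jw_j$.

The replacement of a convolution by several diffusing substances goes back to \citet{NTY}. \citet{MT} carried it out for nonlocal advection, with error estimates, when $N=1$, $\beta(u)=u$ and $g(u)=u$. \citet{ITb} obtained explicit kernel approximations for $N\le3$ under regularity and decay conditions, and a first-order estimate in the relaxation time for reaction--diffusion equations. \citet{ITa} proved density of the sums of Green functions in radial Sobolev spaces for all $N$, and noted that no error estimate in terms of $M$ is available in that setting.

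Our starting point is the main theorem of \citet[Theorem 2.10]{IMT}. It states that, if $|\nabla K|\in L^1(\R^N)$ and $\eps>0$, then there are a system \eqref{eq:KS}, a weak solution of it, and a weak solution of \eqref{eq:AD} whose densities differ by less than $\eps$ in $L^2(Q_T)$. The proof uses compactness and Wiener's Tauberian theorem. It gives no information on $M$, $a_j$, $d_j$ or $\xi$, and it does not say which weak solutions are close.

The last point is tied to uniqueness, which is delicate when degenerate diffusion is combined with saturation. The known results for chemotaxis \citep{LW,Shibata} require that $|g(r)-g(s)|^2\le C(r-s)(\beta(r)-\beta(s))$, which fails for \eqref{eq:power}. For a related system with a degeneracy at $u=0$, \citet{GJZ} prove weak--strong uniqueness. For $g(u)=u$ and smooth kernels, uniqueness is due to \citet{BS}. Without diffusion, \citet{CdC} proved uniqueness of entropy solutions for data in $BV$ and forces in $BV\cap L^\infty$.

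This paper makes three contributions. First, for forces in $BV\cap L^\infty$ we obtain a comparison theorem that is explicit, quantitative and valid for all weak solutions (Theorem~\ref{thm:main}). It rests on a stability estimate and on a Jackson-type theorem for sums of Green functions in any dimension. Second, we give lower bounds that apply to every choice of $a_j$ and $d_j$ (Theorem~\ref{thm:opt}). Third, we disprove the statement one would most like to have, namely that the comparison holds for all weak solutions whenever $\nabla K$ is integrable (Theorem~\ref{thm:non}). The counterexample includes the case $\gamma=3$ of \eqref{eq:power}, which is the one simulated by \citet{IMT}.

Section~\ref{sec:results} contains the assumptions and the results. Section~\ref{sec:drift} compares solutions with different drifts, and Section~\ref{sec:xi} estimates the effect of the relaxation time. The kernel approximation is built in Section~\ref{sec:kernel}, and the comparison theorem is proved in Section~\ref{sec:main}. Sections~\ref{sec:opt} and~\ref{sec:non} give the lower bounds and the counterexample. We close with the questions that remain open.

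\section{Assumptions and main results}\label{sec:results}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\TV(f)$ for the total variation on $\Omega$, and $[G]:=\|G\|_\infty+\TV(G)$. The following assumptions are those of \citet{IMT}, whose proofs use $\beta$ only on $[0,1]$.
\begin{enumerate}
\item[(H1)] $\beta\in C^2([0,1])$ is strictly increasing and $\beta(0)=0$.
\item[(H2)] $g$ is Lipschitz with constant $L_g$ and vanishes outside $[0,1]$.
\item[(H3)] $0\le u_0\le1$ a.e.
\item[(H4)] $\nabla W=\sum_{\ell\in\Z^N}\nabla K(\cdot-2L\ell)$, where $K$ is radial and $|\nabla K|\in L^1(\R^N)$.
\end{enumerate}
For the comparison of all weak solutions we add one more.
\begin{enumerate}
\item[(H5)] $[\nabla W]<\infty$, and at least one of the following holds.
\begin{enumerate}
\item[(A)] $u_0\in BV(\Omega)$.
\item[(B)] There are $\kappa\in\R$ and $C_g\ge0$ such that, for all $r,s\in[0,1]$,
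\[|g(r)-g(s)-\kappa(r-s)|^2\le C_g(r-s)(\beta(r)-\beta(s)).\]
\item[(C)] $N=1$.
\end{enumerate}
\end{enumerate}
The condition $[\nabla W]<\infty$ holds whenever $\omega\in BV(0,1)$ and $\omega=0$ on $(1,\infty)$. Every model \eqref{eq:power} satisfies (B) with $\kappa=1$, because $g(u)-u$ is a multiple of $\beta(u)$.

\begin{definition}
Let $b\in L^\infty(Q_T)^N$. A \emph{weak solution with drift $b$} is a function $u\in H^1(0,T;H^1(\Omega)^*)$ with $0\le u\le1$, $\beta(u)\in L^2(0,T;H^1(\Omega))$ and $u(0)=u_0$ that satisfies
\[u_t=\Delta\beta(u)-\nabla\cdot(g(u)b)\quad\text{in }L^2(0,T;H^1(\Omega)^*).\]
A weak solution of \eqref{eq:AD} is one with $b=\nabla W*u$. A weak solution of \eqref{eq:KS} is one with $b=\nabla\sum_ja_jv_j$, where $v_j=w_j*u$ if $\xi=0$. If $\xi>0$, then $v_j\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega))$ solves its equation with $v_j(0)=w_j*u_0$. We denote the density of any weak solution of \eqref{eq:KS} by $u^{\xi,M}$.
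\end{definition}

We use two results of \citet[Theorems 2.3, 2.4 and 2.7]{IMT}, valid under (H1)--(H4).
\begin{enumerate}
\item[(F1)] Both \eqref{eq:AD} and \eqref{eq:KS} have weak solutions.
\item[(F2)] If $\nabla W^m\to\nabla W$ in $L^1(\Omega)$ and $u^m$ is a weak solution of \eqref{eq:AD} with potential $W^m$, then a subsequence of $u^m$ converges in $L^2(Q_T)$ to a weak solution with potential $W$.
\end{enumerate}

Our first result concerns an arbitrary system \eqref{eq:KS}. Put
\[
\Lambda:=\Bigl(1+\sum_j|a_j|\Bigr)\Bigl(1+\max_jd_j^{-1}\Bigr),\qquad
\mathcal D(u,\tu):=\iint_{Q_T}(u-\tu)\bigl(\beta(u)-\beta(\tu)\bigr).
\]

\begin{theorem}\label{thm:stab}
Assume {\rm(H1)--(H5)}. Then \eqref{eq:AD} has exactly one weak solution $u$, and every weak solution of \eqref{eq:KS} satisfies the following estimates. In case {\rm(A)}, if $[\nabla W_M]<\infty$,
\begin{equation}\label{eq:stabA}
\sup_{t\le T}\|u(t)-u^{\xi,M}(t)\|_1\le C\bigl(\TV(u_0)\|\nabla W-\nabla W_M\|_1+\Lambda^2\xi\bigr).
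\end{equation}
In cases {\rm(B)} and {\rm(C)}, with $\mathcal E:=\|\nabla W-\nabla W_M\|_1+\Lambda^2\xi$,
\begin{equation}\label{eq:stabB}
\sup_{t\le T}\|u(t)-u^{\xi,M}(t)\|_{H^1(\Omega)^*}\le C\mathcal E,\qquad
\mathcal D(u,u^{\xi,M})\le\begin{cases}C\mathcal E^2&\text{in case {\rm(B)}},\\ C\mathcal E&\text{in case {\rm(C)}}.\end{cases}
\end{equation}
The constant $C$ depends only on $N,L,T,\beta,g,[\nabla W]$ and, in \eqref{eq:stabA}, on upper bounds for $\TV(u_0)$ and $[\nabla W_M]$.
\end{theorem}

Since $\beta$ is strictly increasing, $\mathcal D\to0$ implies convergence in $L^2(Q_T)$.

The second result is the kernel approximation. For $r\in\N$ we measure smoothness by Peetre's functional \citep{DL},
\[
\mathcal K_r(h):=\inf\bigl\{\|\nabla W-G\|_1+h^r\|D^rG\|_1:\ G\in C^\infty(\Omega)^N\bigr\}.
\]
It tends to zero as $h\to0$, and it is $O(h^r)$ if $D^r\nabla W$ is a finite measure.

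\begin{theorem}\label{thm:kernel}
Assume {\rm(H4)} and let $r\in\N$. There are $M_0=M_0(N,r)$ and $C=C(N,L,r)$ with the following property. For $M\ge M_0$ and $R\ge1$, let
\[d_j=\Bigl(\frac{50R}{M}\Bigr)^2\Bigl(1+\frac jM\Bigr)\qquad(j=1,\dots,M),\]
and let $a_j$ be given by \eqref{eq:aj}. Then $|a_j|\le34^MR\,\|\nabla K\|_{L^1(\R^N)}$ and
\[
\|\nabla W-\nabla W_M\|_1\le C\Bigl(\mathcal K_r(R/M)+\|\nabla K\|_{L^1(|x|>R)}+e^{-M/4}\|\nabla K\|_{L^1(\R^N)}\Bigr).
\]
If $\nabla K=0$ for $|x|>R$, then also $[\nabla W_M]\le C([\nabla W]+\|\nabla K\|_{L^1(\R^N)})$.
\end{theorem}

With $R=\sqrt M$ the error tends to zero for every kernel in (H4). Thus Theorem~\ref{thm:kernel} is a constructive version of \citet[Theorem 2.8]{IMT} in its full generality. The two theorems above give the main result.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H5)} and $\nabla K=0$ for $|x|>1$. Let $r\in\N$ be such that $D^r\nabla W$ is a finite measure; $r=1$ is always allowed. For $M\ge M_0$ take $a_j,d_j$ from Theorem~\ref{thm:kernel} with $R=1$. Then, for every $\xi\in[0,1]$, every weak solution of \eqref{eq:KS} satisfies
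\begin{equation}\label{eq:main}
\sup_{t\le T}\|u(t)-u^{\xi,M}(t)\|_1\le C\bigl(\TV(u_0)M^{-r}+e^{8M}\xi\bigr)
\end{equation}
in case {\rm(A)}. In cases {\rm(B)} and {\rm(C)}, it satisfies \eqref{eq:stabB} with $\mathcal E$ replaced by $M^{-r}+e^{8M}\xi$. The constant $C$ is independent of $M$ and $\xi$, and depends on $u_0$ only in case {\rm(A)}, through an upper bound for $\TV(u_0)$.
\end{theorem}

\begin{remark}
Accuracy $\eps$ in \eqref{eq:main} is reached with $M=O(1/\eps)$ and $\log(1/\xi)=O(1/\eps)$. For \eqref{eq:power} one has $\mathcal D\ge\frac{\gamma}{\gamma+1}\|u-\tu\|_{L^{\gamma+2}(Q_T)}^{\gamma+2}$. Hence, for every $u_0$ in (H3) and every $N$,
\[\|u-u^{\xi,M}\|_{L^2(Q_T)}\le C(M^{-r}+e^{8M}\xi)^{2/(\gamma+2)}.\]
The raised-cosine kernel simulated by \citet{IMT} admits $r=2$.
\end{remark}

The next theorem addresses both terms in \eqref{eq:main}. The letter $c$ denotes positive constants independent of $M$, $a_j$, $d_j$ and $\xi$.

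\begin{theorem}\label{thm:opt}
Assume {\rm(H1)} and {\rm(H2)}, and let $L\in\N$.
\begin{enumerate}
\item[\rm(i)] Let $N\ge1$. For each $M$ there is a profile $\omega$, supported in $[1/2,1]$ and Lipschitz with constant $16\pi$, such that $\|\nabla W-\nabla W_M\|_1\ge c/M$ for all choices of $a_j$ and $d_j$.
\end{enumerate}
Now let $N=1$, $\omega=\mathbf 1_{(0,1)}$, and let $\theta\in(0,1)$ satisfy $g(\theta)\ne0$.
\begin{enumerate}
\item[\rm(ii)] For all $M$, $a_j$, $d_j$ there are nonconstant data $u_0$ of arbitrarily small total variation with
\[
\sup_{t\le T}\|u(t)-u^{0,M}(t)\|_1\ge\frac{c\,|g(\theta)|}{M(1+\beta'(\theta)M^2)}\,\TV(u_0),
\]
where $c$ depends only on $T$ and $L_g$.
\item[\rm(iii)] There is $n_*$, depending only on $\beta'(\theta)$ and $g(\theta)$, with the following property. Let $n\ge n_*$, $\|W'-W_M'\|_1\le1/(\pi n)$ and $e^{-n/100}\le\xi\le1$. Then the linearization of \eqref{eq:KS} at $(\theta,\dots,\theta)$ has an eigenvalue with real part at least $1/\xi$.
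\end{enumerate}
\end{theorem}

\begin{remark}
By Theorem~\ref{thm:stab} applied to $W_M$, the bound in (ii) persists, with a smaller $c$, for all sufficiently small $\xi>0$. If $\beta'(\theta)=0$, as for $\beta(u)=(u-\frac12)^3+\frac18$ and $\theta=\frac12$, then (ii) matches \eqref{eq:main} with $r=1$. For \eqref{eq:power}, the choice $\theta=M^{-2/\gamma}/2$ gives the lower bound $cM^{-1-2/\gamma}\TV(u_0)$, so no exponent larger than one is valid for all $\gamma$. In the setting of (iii), the eigenvalues of the linearization of \eqref{eq:AD} are at most $4|g(\theta)|$. The instability is therefore created by the approximation.
\end{remark}

Finally, the regularity of the force in (H5) cannot be dispensed with.

\begin{theorem}\label{thm:non}
Let $N=1$, $L\ge1$, $T>0$, and consider \eqref{eq:power} with $\gamma>2$. There are a profile $\omega\ge0$ supported in $(1/2,1)$, with $\omega\in W^{s,1}(\R)$ for all $0<s<1-2/\gamma$, and a continuous $u_0\in BV(\Omega)$ with $0\le u_0\le1$, for which \eqref{eq:AD} has two different weak solutions. Moreover, for each of these solutions there is a sequence of systems \eqref{eq:KS}, with $0<\xi\to0$ and $\|W'-W_M'\|_1\to0$, all of whose weak solutions converge to it in $L^2(Q_T)$.
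\end{theorem}

Thus, in one dimension and under (H1)--(H4), uniqueness always holds if $W'\in BV$, and it can fail if $W'\in W^{s,1}$ for any given $s<1$.

\section{Comparison of solutions with different drifts}\label{sec:drift}

We recall two standard properties of a weak solution $u$ with a bounded drift. First, if $H$ is Lipschitz and nondecreasing, $k\in[0,1]$ and $\varphi\in C_c^\infty(\Omega\times(0,T))$, then \citep{AL,Carrillo}
\begin{equation}\label{eq:chain}
\int_0^T\langle u_t,H(\beta(u))\varphi\rangle\,dt=-\iint_{Q_T}\Bigl(\int_k^uH(\beta(r))\,dr\Bigr)\varphi_t .
\end{equation}
Second, $t\mapsto\int_\Omega\int_0^{u(t)}\beta$ is absolutely continuous with derivative $\langle u_t,\beta(u)\rangle$ \citep[Lemme 3.3]{Brezis}. As $u$ is weakly continuous and $\beta$ is strictly increasing, this gives $u\in C([0,T];L^1(\Omega))$. It also gives
\begin{equation}\label{eq:energy}
\|\beta(u)\|_{L^2(0,T;H^1(\Omega))}\le C(1+\|b\|_{L^\infty(Q_T)}).
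\end{equation}

\subsection{Estimates in $L^1$}

We use the doubling of variables of \citet{Kruzhkov}, adapted to degenerate diffusion by \citet{Carrillo} and to rough coefficients by \citet{KR}. Lemmas~\ref{lem:BV} and~\ref{lem:L1} are counterparts, for weak solutions with diffusion, of estimates in \citet{CdC}. Set $q(r,s):=\sgn(r-s)(g(r)-g(s))$. This function is $L_g$-Lipschitz in each variable.

\begin{lemma}\label{lem:double}
Let $u,\tu$ be weak solutions with drifts $b,\tb$ such that $\nabla\cdot b,\nabla\cdot\tb\in L^2(Q_T)$. For $0\le\rho\in C^\infty(\Omega)$ put $J(t):=\iint|u(x,t)-\tu(y,t)|\rho(x-y)\,dx\,dy$. Then
\begin{align*}
J(t)\le J(0)&+\int_0^t\!\!\iint q(u(x),\tu(y))\,\nabla_x\cdot\bigl[(b(x)-\tb(y))\rho(x-y)\bigr]\\
&+L_g\int_0^t\!\!\iint|\nabla\cdot b(x)-\nabla\cdot\tb(y)|\,\rho(x-y).
\end{align*}
\end{lemma}

\begin{proof}
Let $H_\delta=H(\cdot/\delta)$, where $H$ is smooth, odd, nondecreasing and equal to $1$ on $[1,\infty)$. Write $u=u(x,t)$, $\tu=\tu(y,s)$ and $P=\beta(u)-\beta(\tu)$. Let $\varphi=\vartheta(t)\eta_\tau(t-s)\rho(x-y)$, where $0\le\vartheta\in C_c^\infty(0,T)$ and $\eta_\tau\ge0$ is a mollifier of small width $\tau$. Test the equation for $u$ with $H_\delta(P)\varphi$ and that for $\tu$ with $-H_\delta(P)\varphi$. Integrate over the remaining variables and add.

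The diffusion terms give the integral of $\nabla_xP\cdot\nabla_x(H_\delta\varphi)+\nabla_yP\cdot\nabla_y(H_\delta\varphi)$. The mixed terms $\nabla_xP\cdot\nabla_y(H_\delta\varphi)$ and $\nabla_yP\cdot\nabla_x(H_\delta\varphi)$ have integral zero, because $\nabla_xP$ does not depend on $y$ and $\nabla_yP$ does not depend on $x$. We add them and use $(\nabla_x+\nabla_y)\varphi=0$. The diffusion terms then equal $\int H_\delta'(P)|(\nabla_x+\nabla_y)P|^2\varphi\ge0$.

For fixed $k=\tu(y,s)$ we have $g(u)\nabla_xH_\delta(P)=\nabla_xG_\delta$, where
\[G_\delta:=\int_{\beta(k)}^{\beta(u)}g(\beta^{-1}(p))H_\delta'(p-\beta(k))\,dp\longrightarrow\sgn(u-k)g(k)\]
boundedly as $\delta\to0$. Hence the drift term of $u$ is
\[
\int\bigl(g(u)H_\delta(P)\,b\cdot\nabla_x\varphi-G_\delta\nabla_x\cdot(b\varphi)\bigr)
\longrightarrow\int\bigl(q\,b\cdot\nabla_x\varphi-\sgn(u-\tu)g(\tu)\varphi\,\nabla\cdot b\bigr).
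\]
The drift term of $\tu$ is treated in the same way, and the time terms by \eqref{eq:chain}. We obtain
\[
-\int|u-\tu|(\varphi_t+\varphi_s)\le\int q\,(b-\tb)\cdot\nabla_x\varphi-\int\sgn(u-\tu)\bigl(g(\tu)\nabla\cdot b-g(u)\nabla\cdot\tb\bigr)\varphi .
\]
Since $|g|\le L_g$, the last term, with its sign, is at most $\int(q\,\nabla\cdot b+L_g|\nabla\cdot b-\nabla\cdot\tb|)\varphi$. The integrands are now continuous functions of $\tu$, $\tb$ and $\nabla\cdot\tb$, so we may let $\tau\to0$. The claim follows because $J$ is continuous.
\end{proof}

Below, $\rho_h=h^{-N}\rho(\cdot/h)$ with $h<L$, where $\rho$ is a smooth probability density supported in the unit ball and positive for $|x|\le1/2$.

\begin{lemma}\label{lem:BV}
If $\nabla W$ and $u_0$ belong to $BV(\Omega)$, then every weak solution of \eqref{eq:AD} satisfies $\TV(u(t))\le C\TV(u_0)$ on $[0,T]$. Here $C$ depends only on $N,T,L_g$ and $\TV(\nabla W)$.
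\end{lemma}

\begin{proof}
Let $m_h(t):=\sup_{|z|\le h}\|u(\cdot+z,t)-u(\cdot,t)\|_1$, and let $J_h$ be the function of Lemma~\ref{lem:double} for $\tu=u$ and $\rho_h$. Clearly $J_h\le m_h$. Conversely, average the inequality
\[\|u(\cdot+z)-u\|_1\le\|u(\cdot+z+y)-u\|_1+\|u(\cdot+y)-u\|_1\]
over $|y|\le h/4$. This gives $m_{h/4}\le CJ_h$, so that $m_h\le4m_{h/4}\le CJ_h$.

The drift $b=\nabla W*u$ satisfies $\|Db\|_\infty\le C$, and $\|\nabla\cdot b(\cdot+z)-\nabla\cdot b\|_1\le Cm_h$ for $|z|\le h$. Hence
\[|\nabla_x\cdot[(b(x)-b(y))\rho_h(x-y)]|\le C(\rho_h+h|\nabla\rho_h|)(x-y).\]
Since $|q|\le L_g|u(x)-u(y)|$, Lemma~\ref{lem:double} yields $m_h(t)\le Cm_h(0)+C\int_0^tm_h$. By Gronwall's inequality, $m_h(t)\le Ch\TV(u_0)$ for all small $h$.
\end{proof}

\begin{lemma}\label{lem:L1}
In Lemma~\ref{lem:double}, suppose also that $u(0)=\tu(0)$, $Db\in L^\infty(Q_T)$ and $\sup_t\TV(u(t))<\infty$. Then
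\[\|u(t)-\tu(t)\|_1\le L_g\int_0^t\bigl(\TV(u)\|b-\tb\|_\infty+\|\nabla\cdot(b-\tb)\|_1\bigr)\,ds.\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:double} with $\rho_h$. For fixed $y$, the function $x\mapsto q(u(x),\tu(y))$ is in $BV$, and its gradient is dominated by $L_g|Du|$. We integrate by parts in $x$ and use $|b(x)-\tb(y)|\le Ch+\|b-\tb\|_\infty$ for $|x-y|\le h$. This bounds the first double integral by $L_g\TV(u)(Ch+\|b-\tb\|_\infty)$. Now let $h\to0$.
\end{proof}

\subsection{A comparison principle in one dimension}

For $N=1$, a weak solution with drift $b$ has the primitive
\begin{equation}\label{eq:prim}
U(x,t):=\int_{-L}^xu_0+\int_0^t\bigl(\beta(u)_x-g(u)b\bigr)(x,s)\,ds .
\end{equation}
It satisfies $U_x=u$ and $U_t=\beta(u)_x-g(u)b$. Comparison of primitives is a classical tool for the porous medium equation \citep{Vazquez}. We need a version with a merely bounded drift.

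\begin{lemma}\label{lem:1D}
Let $N=1$, $b\in L^\infty(Q_T)$ and $f\in L^1(0,T)$. Let $u,\tu$ take values in $[0,1]$, with $\beta(u),\beta(\tu)\in L^2(0,T;H^1(\Omega))$. Suppose that $Z\in H^1(Q_T)$ is periodic in $x$ and satisfies $Z(\cdot,0)=0$, $Z_x=u-\tu$ and
\[Z_t\le(\beta(u)-\beta(\tu))_x-(g(u)-g(\tu))b+f(t).\]
Then $Z(x,t)\le\int_0^tf$.
\end{lemma}

\begin{proof}
Let $A=L_g\|b\|_{L^\infty(Q_T)}$ and $\delta\in(0,1)$. If $|u-\tu|\ge\delta$, then $|\beta(u)-\beta(\tu)|$ is bounded below by a positive constant depending on $\delta$. So for all large $p$,
\[|(g(u)-g(\tu))b|\le p\,(u-\tu)(\beta(u)-\beta(\tu))+A\delta .\]
Multiply the inequality for $Z$ by $pe^{pZ}$ and integrate by parts. We get $\frac{d}{dt}\int e^{pZ}\le p(f+A\delta)\int e^{pZ}$. Hence $\|e^{Z(t)}\|_p\le|\Omega|^{1/p}\exp(\int_0^tf+A\delta t)$. Let $p\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Rate of the parabolic--parabolic to parabolic--elliptic limit}\label{sec:xi}

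Let $\tu=u^{\xi,M}$ be a weak solution of \eqref{eq:KS}. We split its drift as
\[\tb:=\nabla\sum_ja_jv_j=\nabla W_M*\tu+e .\]

\begin{lemma}\label{lem:xi}
$\|e\|_{L^\infty(Q_T)}+\|\nabla\cdot e\|_{L^2(Q_T)}\le C\Lambda^2\xi$, where $C$ depends only on $N,L,T,\beta(1)$ and $L_g$.
\end{lemma}

\begin{proof}
For $\xi=0$ we have $e=0$, so let $\xi>0$. We use $\|w_j\|_1=1$, $\|\nabla w_j\|_1\le Cd_j^{-1/2}$ and $\|\nabla e^{t\Delta}f\|_\infty\le Ct^{-1/2}\|f\|_\infty$. By Duhamel's formula, the solution of $\xi z_t=d_j\Delta z-z+f$, $z(0)=0$, satisfies
\begin{equation}\label{eq:duh}
\|\nabla z\|_{L^\infty(Q_T)}\le Cd_j^{-1/2}\|f\|_{L^\infty(Q_T)},\qquad\|\Delta z\|_{L^2(Q_T)}\le d_j^{-1}\|f\|_{L^2(Q_T)}.
\end{equation}
The second bound comes from testing with $-\Delta z$. Since $\|\nabla v_j(0)\|_\infty\le Cd_j^{-1/2}$, the first bound gives $|\tb|\le C\sum_i|a_i|d_i^{-1/2}$. The equation for $\tu$ now shows that
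\[
f_j:=\partial_t(w_j*\tu)=d_j^{-1}\bigl(w_j*\beta(\tu)-\beta(\tu)\bigr)-\nabla\cdot\bigl(w_j*(g(\tu)\tb)\bigr)
\]
satisfies $|f_j|\le C\Lambda$. The function $z_j:=v_j-w_j*\tu$ solves $\xi\partial_tz_j=d_j\Delta z_j-z_j-\xi f_j$ with $z_j(0)=0$. Apply \eqref{eq:duh} to each $z_j$ and use $e=\sum_ja_j\nabla z_j$.
\end{proof}

\section{Explicit approximation of the interaction field}\label{sec:kernel}

We multiply a Taylor polynomial of the symbol of $K$ by a rational low-pass filter. The filter is a Bernstein polynomial built on Bernoulli trials with unequal probabilities, which makes its poles simple.

Fix a smooth $\zeta:[0,1]\to[0,1]$ with $\zeta=0$ on $[0,\frac12]$ and $\zeta=1$ on $[\frac34,1]$. For $s\ge0$ put $y_j(s):=(1+(1+j/M)s)^{-1}$ and
\[
f(s):=\sum_{A\subset\{1,\dots,M\}}\zeta\Bigl(\frac{|A|}M\Bigr)\prod_{j\in A}y_j(s)\prod_{j\notin A}(1-y_j(s)).
\]
Let $\Phi$ be the function on $\R^N$ whose Fourier transform is $f(|k|^2)$, and let $\Phi_h=h^{-N}\Phi(\cdot/h)$.

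\begin{lemma}\label{lem:filter}
We have $0\le f(s)\le\min\{1,(4/s)^{M/2}\}$. For $M\ge M_0(N,r)$,
\[\|\Phi\|_{L^1(\R^N)}\le C,\qquad\|G-\Phi_h*G\|_1\le Ch^r\|D^rG\|_1\quad(G\in C^\infty(\Omega)),\]
with $C=C(N,r)$.
\end{lemma}

\begin{proof}
The value $f(s)$ is the expectation of $\zeta(S/M)$, where $S$ is a sum of independent Bernoulli variables with means $y_j(s)$. Only sets with $|A|>M/2$ contribute, there are at most $2^M$ of them, and $y_j\le1/s$. This gives the first claim.

Write $f(s)=\Psi(y_1(s),\dots,y_M(s))$, where $\Psi$ is affine in each variable. On $[0,1]^M$, a derivative of $\Psi$ in $i$ distinct variables is an average of $i$-th differences of $\zeta$ with step $1/M$. It is therefore at most $\|\zeta^{(i)}\|_\infty M^{-i}$ in absolute value. There are at most $M^i$ such derivatives, and every derivative of $y_j$ is bounded independently of $j$ and $M$. By the chain rule, $|f^{(i)}|\le C_i$ uniformly in $M$. Interpolation on $[s,s+1]$ then gives
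\[|f^{(i)}(s)|\le C_i\sup_{[s,s+1]}f^{1/2}\le C_i\min\{1,(4/s)^{M_0/4}\}.\]
If $M_0$ is large, the derivatives of $f(|k|^2)$ up to order $N+r+1$ are thus bounded in $L^1(\R^N)$ uniformly in $M$. Hence $|\Phi(x)|\le C(1+|x|)^{-N-r-1}$.

Finally, $\zeta(S/M)\ne1$ requires more than $M/4$ failures, each of probability at most $2s$. So $1-f(s)=O(s^{M/4})$ as $s\to0$. Consequently $\int\Phi=1$ and the moments of $\Phi$ of orders $1,\dots,r-1$ vanish. Taylor's formula gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $G_R:=\mathbf 1_{\{|x|\le R\}}\nabla K$, let $\bar G_R$ be its periodization, and write $\|K\|_*:=\|\nabla K\|_{L^1(\R^N)}$. By radial symmetry, the Fourier transform of $G_R$ is $ik\,\mathsf m(|k|^2)$, where
\[\mathsf m(\lambda):=-\int_{|x|\le R}\partial_1K(x)\,\frac{\sin(\sqrt\lambda\,x_1)}{\sqrt\lambda}\,dx .\]
Put $p=\lfloor M/4\rfloor$ and $n=2p+1$, so that $M/3\le n\le M/2+1$. The Taylor polynomial
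\[P(\lambda):=\sum_{i=0}^{p-1}\frac{(-1)^{i+1}\lambda^i}{(2i+1)!}\int_{|x|\le R}x_1^{2i+1}\partial_1K\,dx\]
satisfies $|k|\,|(\mathsf m-P)(|k|^2)|\le\|K\|_*(R|k|)^n/n!$.

Let $h=50R/M$, so that $d_j=h^2(1+j/M)$. Then
\[
F(\lambda):=f(h^2\lambda)=\frac{Q(\lambda)}{\prod_j(1+d_j\lambda)},\qquad Q(\lambda):=\sum_A\zeta\Bigl(\frac{|A|}M\Bigr)\prod_{j\notin A}d_j\lambda .
\]
Since $\deg Q<M/2$ and $\deg P<M/4$, partial fractions give $P(\lambda)F(\lambda)=\sum_ja_j/(1+d_j\lambda)$ with
\begin{equation}\label{eq:aj}
a_j:=\frac{P(-1/d_j)\,Q(-1/d_j)}{\prod_{i\ne j}(1-d_i/d_j)} .
\end{equation}
We have $|P(-1/d_j)|\le R\|K\|_*e^{R/h}=R\|K\|_*e^{M/50}$ and $|Q(-1/d_j)|\le\prod_i(1+d_i/d_j)\le3^M$. Moreover
\[
\prod_{i\ne j}\Bigl|1-\frac{d_i}{d_j}\Bigr|\ge\frac{(j-1)!\,(M-j)!}{(2M)^{M-1}}\ge\frac{(M-1)!}{(4M)^{M-1}}\ge(4e)^{-M}.
\]
As $12e^{1+1/50}<34$, the bound on $a_j$ follows.

For $k\in(\pi/L)\Z^N$, the Fourier coefficient of $E:=\Phi_h*\bar G_R-\nabla W_M$ is $ik\,(F(\mathsf m-P))(|k|^2)$. Let $k_0=2/h=M/(25R)$. Lemma~\ref{lem:filter} gives $F(|k|^2)\le\min\{1,(k_0/|k|)^M\}$. Also $(Rk_0)^n/n!\le(3e/25)^n\le e^{-n}$. For $M\ge2N+6$ we have $M-n\ge N+2$, so the coefficient is at most
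\[
\|K\|_*e^{-n}\Bigl(\frac{|k|}{k_0}\Bigr)^n\min\Bigl\{1,\Bigl(\frac{k_0}{|k|}\Bigr)^M\Bigr\}\le\|K\|_*e^{-M/3}\min\Bigl\{1,\Bigl(\frac M{|k|}\Bigr)^{N+2}\Bigr\}.
\]
Summing over $k$ with the weight $1+|k|$, we get
\[\|E\|_{W^{1,\infty}(\Omega)}\le C\|K\|_*M^{N+1}e^{-M/3}\le C\|K\|_*e^{-M/4}.\]
Now write
\[\nabla W-\nabla W_M=(\nabla W-\Phi_h*\nabla W)+\Phi_h*(\nabla W-\bar G_R)+E .\]
By Lemma~\ref{lem:filter}, the $L^1$ norms of the first two terms are at most $C\mathcal K_r(R/M)$ and $C\|\nabla K\|_{L^1(|x|>R)}$. If $\bar G_R=\nabla W$, then $\nabla W_M=\Phi_h*\nabla W-E$, which gives the bound on $[\nabla W_M]$.
\end{proof}

\section{Uniqueness and the main comparison result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $u$ be any weak solution of \eqref{eq:AD}; one exists by (F1). Its drift $b=\nabla W*u$ satisfies $\|b\|_\infty+\|Db\|_\infty\le C$. Let $\tu$, $\tb$ and $e$ be as in Section~\ref{sec:xi}, and put $\delta_W:=\|\nabla W-\nabla W_M\|_1$. The argument also applies when $\tu$ is a second weak solution of \eqref{eq:AD}, with $W_M$ replaced by $W$ and $e=0$. So the estimates below also prove uniqueness.

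\emph{Case} (A). By Lemma~\ref{lem:BV}, $\TV(u(t))\le C\TV(u_0)$. We write
\[b-\tb=(\nabla W-\nabla W_M)*u+\nabla W_M*(u-\tu)-e\]
and obtain
\begin{align*}
\|b-\tb\|_\infty&\le\delta_W+[\nabla W_M]\,\|u-\tu\|_1+\|e\|_\infty,\\
\|\nabla\cdot(b-\tb)\|_1&\le C\delta_W\TV(u)+C[\nabla W_M]\,\|u-\tu\|_1+\|\nabla\cdot e\|_1 .
\end{align*}
Lemmas~\ref{lem:L1} and~\ref{lem:xi} and Gronwall's inequality give \eqref{eq:stabA}.

In the other two cases we write
\begin{equation}\label{eq:split}
b-\tb=\nabla W*(u-\tu)+e_1,\qquad e_1:=(\nabla W-\nabla W_M)*\tu-e .
\end{equation}
By Lemma~\ref{lem:xi}, $|e_1|\le C\mathcal E$.

\emph{Case} (B). We combine the argument of \citet{BS} for the linear part of $g$ with that of \citet{LW} for the remainder. Mass is conserved, so there is a function $\phi(t)$ of mean zero with $-\Delta\phi=u-\tu$. Let $D(t):=\int_\Omega(u-\tu)(\beta(u)-\beta(\tu))$. Testing with $\phi$ gives
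\[
\frac12\frac d{dt}\|\nabla\phi\|_2^2+D=\int_\Omega(g(u)-g(\tu))\,b\cdot\nabla\phi+\int_\Omega g(\tu)(b-\tb)\cdot\nabla\phi .
\]
Integration by parts yields
\[
\int_\Omega(u-\tu)\,b\cdot\nabla\phi=\int_\Omega\Bigl(\nabla\phi\cdot Db\,\nabla\phi-\tfrac12|\nabla\phi|^2\,\nabla\cdot b\Bigr).
\]
Together with (B), this bounds the first term on the right by $D/2+C\|\nabla\phi\|_2^2$. Moving one derivative onto the kernel gives $\|\nabla W*(u-\tu)\|_2\le C\TV(\nabla W)\|\nabla\phi\|_2$. By \eqref{eq:split}, the second term is then at most $C\|\nabla\phi\|_2^2+C\mathcal E^2$. Gronwall's inequality gives \eqref{eq:stabB}.

\emph{Case} (C). Let $Z=U-\tilde U$ be the difference of the primitives \eqref{eq:prim}. By \eqref{eq:split},
\[\|b-\tb\|_\infty\le\TV(W')\|Z\|_\infty+C\mathcal E.\]
Apply Lemma~\ref{lem:1D} to $Z$ and to $-Z$, with $f=L_g\|b-\tb\|_\infty$. Gronwall's inequality then gives $|Z|\le C\mathcal E$, which implies the first estimate in \eqref{eq:stabB}. If $\mathcal E\le1$, then $|\tb|\le C$, and \eqref{eq:energy} gives
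\[\mathcal D=-\iint_{Q_T}Z\,(\beta(u)-\beta(\tu))_x\le C\mathcal E.\]
If $\mathcal E>1$, we use $\mathcal D\le\beta(1)|Q_T|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:kernel} with $R=1$ gives $\|\nabla W-\nabla W_M\|_1\le CM^{-r}$, $[\nabla W_M]\le C$ and $\Lambda\le CM^334^M$. Since $2\log34<8$, we have $\Lambda^2\le Ce^{8M}$. Now apply Theorem~\ref{thm:stab}.
\end{proof}

\section{Lower bounds}\label{sec:opt}

\begin{proof}[Proof of Theorem~\ref{thm:opt}\,{\rm(i)}]
Take $\omega(\varrho)=M^{-1}\sin(16\pi M\varrho)$ on $[1/2,1]$ and $\omega=0$ elsewhere. Since $L\ge1$, we have $\nabla W=\nabla K$ in the unit ball, and $\prod_j(1-d_j\Delta)W_M=0$ for $0<|x|<1$. Let $F(\varrho)$ be the derivative of the mean of $W_M$ over the sphere $|x|=\varrho$. On $(0,1)$ it solves
\[\prod_j(1-d_j\mathcal L)F=0,\qquad\mathcal L:=\partial_\varrho^2+\frac{N-1}\varrho\,\partial_\varrho-\frac{N-1}{\varrho^2}.\]

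Suppose that a smooth function has at least $n\ge2$ sign changes. Then it has $n-1$ interior extrema that are alternately positive maxima and negative minima. At these points its image under $1-d_j\mathcal L$ has the same strict sign as the function. The image is therefore nonzero and has at least $n-2$ sign changes. Applying this $M$ times shows that $F$ has fewer than $2M$ sign changes.

The profile $\omega$ has $4M$ full periods in $[1/2,1]$, and $F$ keeps its sign on at least $2M$ of them. On one half of each such period, $|F+\omega|\ge|\omega|$. Hence
\[\|\nabla W-\nabla W_M\|_1\ge c\int_{1/2}^1|F+\omega|\,d\varrho\ge c/M .\qedhere\]
\end{proof}

For the rest of this section $N=1$ and $\omega=\mathbf 1_{(0,1)}$. For $k\in(\pi/L)\Z$, the operators $-\partial_x(W'*\cdot)$ and $-\partial_x(W_M'*\cdot)$ multiply $e^{ikx}$ by
\[\sigma(k):=2(1-\cos k)\qquad\text{and}\qquad\psi(k^2),\quad\text{where}\quad\psi(\lambda):=\sum_j\frac{a_j\lambda}{1+d_j\lambda}.\]
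Note that $\sigma(\pi l)$ equals $0$ for even $l$ and $4$ for odd $l$. We write $D=\beta'(\theta)\ge0$ and $g_0=g(\theta)$.

\begin{proof}[Proof of Theorem~\ref{thm:opt}\,{\rm(ii)}]
The function $\psi-2$ has at most $M$ positive zeros, and $\psi(0)=0$. So it cannot alternate in sign at the $M+2$ points $(\pi l)^2$, $0\le l\le M+1$. Hence there is $k=\pi l$ with $1\le l\le M+1$ and $|\psi(k^2)-\sigma(k)|\ge2$.

Take $u_0=\theta+\delta\cos kx$, so that $\TV(u_0)=4Lk\delta/\pi$. Both $W'$ and $W_M'$ belong to $BV(\Omega)$. By Lemma~\ref{lem:BV} and conservation of mass, $u-\theta$, $u^{0,M}-\theta$ and both drifts are uniformly $O(\delta)$ as $\delta\to0$. The constants here may depend on $W_M$. Testing with $\cos kx$, we find that $\alpha(t):=L^{-1}\int_\Omega u\cos kx$ satisfies
\[\alpha'=(g_0\sigma(k)-Dk^2)\alpha+O(\delta^2),\qquad\alpha(0)=\delta .\]
The same holds for $u^{0,M}$ with $\psi(k^2)$ in place of $\sigma(k)$. Therefore
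\[
\liminf_{\delta\to0}\frac{\|u(t)-u^{0,M}(t)\|_1}{\TV(u_0)}\ge\frac\pi{4k}e^{-Dk^2t}\bigl|e^{g_0\sigma(k)t}-e^{g_0\psi(k^2)t}\bigr|
\ge\frac\pi{4k}e^{-Dk^2t-4L_gT}\bigl(1-e^{-2|g_0|t}\bigr).
\]
Choose $t=T/(1+Dk^2)$ and use $k\le2\pi M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}\,{\rm(iii)}]
Let $\lambda=k^2$ with $k\in(\pi/L)\Z$, and let $z=1+\xi s$ with $\operatorname{Re}z>0$. If
\[s=g_0\psi(\lambda/z)-D\lambda,\]
then $s$ is an eigenvalue of the linearization. An eigenfunction is $u=e^{ikx}$, $v_j=e^{ikx}/(z+d_j\lambda)$. In terms of $w=\lambda/z$, this condition reads
\[\Psi(w)=\lambda,\qquad\Psi(w):=\frac{w\,(1+\xi g_0\psi(w))}{1+\xi Dw}.\]
Let $l_0=\lfloor n/2\rfloor$ and $w_0=(\pi l_0)^2$. On the disc $|w-w_0|<w_0/2$, the function $\Psi$ is holomorphic and $\operatorname{Re}(1/w)>2/(3w_0)$. If $\Psi$ takes the value $4w_0$ or $9w_0$ there, then $\operatorname{Re}z>8/3$, and we have an eigenvalue with $\operatorname{Re}s>1/\xi$.

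Suppose instead that $\Psi/w_0$ omits the values $4$ and $9$ on this disc. The assumption on $W_M$ gives
\begin{equation}\label{eq:nodes}
|\psi(\pi^2l^2)-\sigma(\pi l)|\le1\qquad(1\le l\le n).
\end{equation}
In particular $|\Psi(w_0)|/w_0\le1+5|g_0|$. Schottky's theorem \citep[Chapter XII]{Conway} states that a holomorphic function on a disc which omits two given values is bounded on the concentric disc of half the radius, in terms of those values and of a bound at the centre. Hence $|\Psi|\le Cw_0$ for $|w-w_0|\le w_0/4$. Solving for $\psi$, we get $|\psi-2|\le Cn^2/\xi$ there.

By \eqref{eq:nodes}, $|\psi(w_0)-2|\ge1$, and $\psi-2$ alternates in sign at the points $\pi^2l^2$ with $l_0\le l\le1.06\,l_0$. For large $n$ this gives at least $n/40$ zeros in $|w-w_0|\le w_0/8$. Jensen's formula then yields $Cn^2/\xi\ge2^{n/40}$. For large $n$ this contradicts $\xi\ge e^{-n/100}$.
\end{proof}

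\section{Non-uniqueness for integrable forces}\label{sec:non}

The initial datum consists of infinitely many small colonies, each just out of reach of its neighbours. In one solution no colony ever feels a force. In the other, colony $n+1$ moves into reach of colony $n$ and pulls it into reach of colony $n-1$. The delays are summable, so this chain can start from $n=\infty$ at time zero.

\subsection{The kernel and the first solution}

Let $\nu=2/\gamma<1$. The Barenblatt solution \citep{Vazquez} of $B_t=\beta(B)_{xx}$ is given by
\[B(x,t)^\gamma=\Bigl(A(1+t)^{-\gamma/(\gamma+2)}-\frac{x^2}{2(\gamma+2)(1+t)}\Bigr)_+ .\]
Fix $A\in(0,1/2]$ so small that $B(\cdot,t)$ is supported in $[-1,1]$ for $t\le T$. For $n\ge n_0$, where $n_0$ is large, put
\[\ell_n=16^{-n},\qquad V_n=n^2\ell_n,\qquad p_n=4^{-n},\qquad x_n=(-1)^n\bigl(\tfrac14+p_n\bigr).\]
The function $B_n(x,t):=\ell_n^\nu B(x/\ell_n,t)$ solves the same equation and has mass $\mu_n=\mu\ell_n^{1+\nu}$, where $\mu=\int B\,dx$. It satisfies $B_n/2\le g(B_n)\le B_n$. Let $D_n:=|x_n-x_{n+1}|=\frac12+\frac54p_n$ and $C_T:=50(1+T)$, and define
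\begin{gather*}
J_n:=(D_n-C_TV_n,\,D_n-3\ell_n),\qquad J_n^*:=(D_n-C_TV_n,\,D_n+5\ell_n),\\
\omega:=\sum_{n\ge n_0}\frac{V_n}{\mu_n}\mathbf 1_{J_n},\qquad u_0:=\sum_{n\ge n_0}B_n(\cdot-x_n,0).
\end{gather*}
The $W^{s,1}$ norm of the $n$-th term of $\omega$ is at most $C_sV_n^{2-s}/\mu_n\le C_sn^4\ell_n^{1-\nu-s}$. This is summable for $s<1-\nu$. The datum $u_0$ is continuous, and it is in $BV$ because $\sum\ell_n^\nu<\infty$.

Consider the disjoint cells $I_n:=[x_n-p_n/100,\,x_n+p_n/100]$. We claim that
\begin{equation}\label{eq:geom}
x\in I_i,\quad y\in I_j,\quad|x-y|\in J_n^*\quad\Longrightarrow\quad\{i,j\}=\{n,n+1\}.
\end{equation}
For large $n_0$ we have $J_n^*-\frac12\subset[1.2p_n,1.3p_n]$. If $i$ and $j$ have the same parity, then $|x-y|<\frac12$. Otherwise let $i<j$. Then $|x-y|-\frac12$ lies in $[1.2p_i,1.3p_i]$ if $j=i+1$, and in $[0.99p_i,1.03p_i]$ if $j\ge i+3$. This proves \eqref{eq:geom}. Periodic copies of the cells are at distance greater than $1$ from the cells and play no role.

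Put $u^{\rm rest}:=\sum_nB_n(x-x_n,t)$. The supports of its $n$-th and $(n+1)$-th terms are at distance at least $D_n-2\ell_n$. By \eqref{eq:geom}, the drift $W'*u^{\rm rest}$ vanishes wherever $u^{\rm rest}>0$. Also $\sum_n\|\beta(B_n)_x\|^2_{L^2(Q_T)}<\infty$. Hence $u^{\rm rest}$ is a weak solution of \eqref{eq:AD}, both for $\omega$ and for every partial sum of $\omega$.

\subsection{The second solution}

For $m>n_0$ we truncate $\omega$ and switch on its last interaction from the start:
\[\omega^m:=\sum_{n_0\le n<m}\frac{V_n}{\mu_n}\mathbf 1_{J_n}+\frac{V_m}{\mu_m}\mathbf 1_{J_m^*}.\]
Then $\omega^m\in BV$ and $\omega^m\to\omega$ in $L^1$. By Theorem~\ref{thm:stab}, there is a unique weak solution $u^m$ with profile $\omega^m$ and datum $u_0$.

\begin{lemma}\label{lem:chain}
If $n_0$ is large enough, depending only on $T$, then $u^m$ vanishes on $[x_{n_0}-\ell_{n_0},x_{n_0}+\ell_{n_0}]\times[3T/4,T]$ for every $m>n_0$.
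\end{lemma}

\begin{proof}
First let $u$ be the weak solution with profile $\omega^m$ whose datum contains only the colonies $n_0\le n\le m+1$. All indices below are in this range. The drift $b$ of $u$ is continuous on $\Omega\times[0,T]$. On $I_n$ we call $b^{\rm in}:=-(-1)^nb$ the inward drift.

\emph{Step 1: barriers.} Let $c_*=112\cdot512$. Put $t_{m+1}=\infty$, $t_m=0$, and $t_n=t_{n+1}+c_*(n+1)^{-2}$ for $n<m$. Then $t_{n_0}\le c_*/n_0\le T/2$. Define
\begin{gather*}
y_n^+(t):=20V_nt,\qquad y_n^-(t):=\frac{V_n}{512}(t-t_n)_+-\frac{\ell_nt}T,\\
S_n(t):=\{x_n-(-1)^ny:\ y_n^-(t)-\ell_n\le y\le y_n^+(t)+\ell_n\}.
\end{gather*}
For large $n_0$ we have $S_n(t)\subset I_n$ on $[0,T]$. Let $\mathrm P(t)$ be the statement that $u(t)$ vanishes outside $\bigcup_nS_n(t)$ and has mass $\mu_n$ in each $S_n(t)$.

\emph{Step 2: the drift under $\mathrm P(t)$.} By \eqref{eq:geom}, colony $n$ is attracted only by colonies $n\pm1$, which lie on the other side of the origin. Hence
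\[0\le b^{\rm in}\le\frac{V_n\mu_{n+1}}{\mu_n}+V_{n-1}\le17V_n\qquad\text{on }S_n(t).\]
Let $x\in S_n(t)$ and $x'\in S_{n+1}(t)$. Then
\[D_n-C_TV_n<D_n-(40T+2)V_n\le|x-x'|<D_n+5\ell_n .\]
In particular $|x-x'|\in J_m^*$ if $n=m$. If $n<m$ and $t\ge t_n$, then $y_{n+1}^-(t)\ge111\ell_{n+1}\ge6\ell_n$. This gives $|x-x'|\le D_n-4\ell_n+\ell_{n+1}$, so $|x-x'|\in J_n$. Consequently, for $n\le m$ and $t\ge t_n$,
\[b^{\rm in}\ge\frac{V_n\mu_{n+1}}{\mu_n}\ge\frac{V_n}{256}\qquad\text{on }S_n(t).\]
With derivatives taken from the right, $\mathrm P(t)$ therefore implies
\begin{equation}\label{eq:strict}
\dot y_n^-(t)<\vartheta\,b^{\rm in}(x,t)<\dot y_n^+(t)\qquad\text{for all }n,\ x\in S_n(t),\ \vartheta\in[\tfrac12,1].
\end{equation}

\emph{Step 3: propagation of $\mathrm P$.} The statement $\mathrm P(0)$ is true. Since $u\in C([0,T];L^1(\Omega))$, there is a largest $t^*\le T$ such that $\mathrm P$ holds on $[0,t^*]$. Suppose that $t^*<T$. There are finitely many colonies and $b$ is continuous, so \eqref{eq:strict} holds on $[0,t^*+\eps]$ for some $\eps>0$.

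Let $X_n^{\rm l}(t)\le X_n^{\rm r}(t)$ be the two points $x_n-(-1)^ny_n^\pm(t)$. Put
\[u^{\rm r}:=\sum_nB_n(x-X_n^{\rm r}(t),t),\qquad U^{\rm r}:=\int_{-L}^xu^{\rm r},\]
and define $u^{\rm l}$ and $U^{\rm l}$ likewise. From \eqref{eq:strict} and $B_n/2\le g(B_n)\le B_n$ we obtain, on $[0,t^*+\eps]$,
\begin{align*}
U_t^{\rm r}&=\beta(u^{\rm r})_x-\sum_n\dot X_n^{\rm r}B_n(x-X_n^{\rm r},t)\le\beta(u^{\rm r})_x-g(u^{\rm r})b,\\
U_t^{\rm l}&\ge\beta(u^{\rm l})_x-g(u^{\rm l})b .
\end{align*}
Lemma~\ref{lem:1D} with $f=0$ gives $U^{\rm r}\le U\le U^{\rm l}$, where $U$ is the primitive \eqref{eq:prim} of $u$. Outside $\bigcup_nS_n(t)$, the functions $U^{\rm r}$ and $U^{\rm l}$ are equal and locally constant, and they increase by $\mu_n$ across $S_n(t)$. So $\mathrm P$ holds on $[0,t^*+\eps]$, a contradiction. Hence $t^*=T$.

\emph{Step 4: conclusion.} By \eqref{eq:geom}, under the profile $\omega^m$ the colonies $n>m+1$ neither feel a force from any colony nor exert one on it. Thus $u+\sum_{n>m+1}B_n(x-x_n,t)$ is a weak solution with datum $u_0$, and it equals $u^m$. For $t\ge3T/4$ and large $n_0$,
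\[y_{n_0}^-(t)\ge\Bigl(\frac{n_0^2T}{2048}-1\Bigr)\ell_{n_0}>2\ell_{n_0}.\]
So $S_{n_0}(t)$ does not meet $[x_{n_0}-\ell_{n_0},x_{n_0}+\ell_{n_0}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
By (F2), a subsequence of $u^m$ converges in $L^2(Q_T)$ to a weak solution $u^\infty$ of \eqref{eq:AD} with profile $\omega$ and datum $u_0$. By Lemma~\ref{lem:chain}, $u^\infty$ vanishes on $[x_{n_0}-\ell_{n_0},x_{n_0}+\ell_{n_0}]\times[3T/4,T]$. The solution $u^{\rm rest}$ has mass $\mu_{n_0}>0$ in this interval at every time. Hence $u^\infty\ne u^{\rm rest}$.

Apply Theorems~\ref{thm:kernel} and~\ref{thm:main} to $\omega^m$. They give a system \eqref{eq:KS} with $0<\xi\le1/m$ whose field $W_M'$ is within $1/m$ in $L^1(\Omega)$ of the field of $\omega^m$, and all of whose weak solutions are within $1/m$ of $u^m$ in $L^2(Q_T)$. Along the subsequence, these solutions converge to $u^\infty$. The same argument with the partial sums of $\omega$ gives a sequence converging to $u^{\rm rest}$.
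\end{proof}

\section{Conclusion}

For finite-range forces of bounded variation, under (H5), the haptotaxis model has one weak solution, and an explicit chemotaxis system with $M$ chemicals reproduces it with an error of order $1/M$. For rougher forces, the haptotaxis model may fail to determine the motion. The limit of the chemotaxis systems then depends on how the kernel is approximated. So the freedom to choose the weak solutions in the theorem of \citet{IMT} cannot be removed under their hypotheses.

Several questions are not settled here. For $N\ge2$ we do not know whether uniqueness holds when neither (A) nor (B) is satisfied, and the counterexample is one-dimensional. For a fixed power-law model in one dimension, uniqueness for general forces in $W^{s,1}$ is open when $1-2/\gamma\le s<1$. The optimal rate for such a model is only located between $M^{-1}$ and $M^{-1-2/\gamma}$. For $N\ge2$, our lower bound concerns the kernel and not the solutions. Finally, the necessity of an exponentially small relaxation time is proved only for the linearized system.

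\end{document}
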